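# On D2D Coded Caching with Uncoded Cache Placement and One-shot Delivery: A Counterexample and a Short Proof of the Corrected Trade-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yapar, Wan, Schaefer and Caire [1] stated a formula for the minimum average load of a device-to-device (D2D) caching network under uncoded placement and one-shot delivery. That theorem is false as stated, so it has no proof at full strength. With two files and five users, an explicit scheme has average load $37/32$ where the formula gives $38/32$. We prove two corrected statements. First, the formula is exact for all parameters if the user from whom each bit is decoded does not depend on the demands. The converse takes two short lemmas and Jensen's inequality. Second, in the original model, we determine exactly the numbers of users and files and the cache sizes for which the formula holds.

## I. Introduction

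Caching moves network traffic away from peak hours. In the model of Maddah-Ali and Niesen (MAN) [2], caches are filled in a *placement phase*, and a server answers the requests with coded multicasts in a *delivery phase*. For uncoded placement, the optimal load was found by Wan, Tuninetti and Piantanida [3] for the worst case with at least as many files as users. Yu, Maddah-Ali and Avestimehr [4] found it in general.

In the D2D network of Ji, Caire and Molisch [5], the users carry out the delivery themselves. Yapar *et al.* [1] combined the schemes of [4] and [5]. Their main theorem [1, Theorem 2] asserts that the resulting average load is optimal among *one-shot* schemes, in which each needed bit is decoded from the transmission of a single user. Later work quotes this characterization (e.g., [6]), and we know of no correction or alternative proof.

A one-shot scheme must decide which holder of a bit will send it. The scheme of [1] decides before the requests are known, whereas the model allows the decision to depend on them. This freedom lowers the load.

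### A. Our Contributions

1. We prove the formula of [1], for all parameters, for schemes whose senders are fixed in advance.
2. We disprove [1, Theorem 2] and its worst-case companion [1, Corollary 2]. Example 1 is a 24-bit counterexample that can be checked by hand. The faulty step is [1, Lemma 3].
3. We prove [1, Theorem 2], with no added hypothesis, at every parameter value where it is true. We give a strictly better scheme at every other value.

Section II describes the model, and Section III states the results. Sections IV and V present the schemes with fixed and demand-dependent senders, and Section VI compares them numerically. Appendix A proves the converse bounds, and Appendix B locates the error in [1].

## II. Problem Setting and Related Background

### A. Notation

We write $[n]=\{1,\dots,n\}$, $\oplus$ for bitwise XOR, and $|\cdot|$ for cardinality or length. We set $\binom{0}{0}=1$, and $\binom{x}{y}=0$ for $x<y$.

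### B. D2D Caching Problem Setting

There are $K\ge2$ users and $N$ files $W_1,\dots,W_N$, each made of $F$ independent uniform bits. Each user caches at most $MF$ of these bits, and every bit is cached somewhere. Let $t=KM/N\in[1,K]$. For a bit $b$, let $q(b)$ be the index of its file and $\mathcal V_b\neq\emptyset$ the set of users caching it. Then

$$\sum_b|\mathcal V_b|\le tNF. \tag{1}$$

Given a request vector $\mathbf d\in[N]^K$, each user $i$ broadcasts a fixed-length function $X_i$ of its cache. The load is $R(\mathbf d)=\sum_i|X_i|/F$. User $k$ *needs* $b$ if $q(b)=d_k$ and $k\notin\mathcal V_b$.

**Definition 1 (One-shot delivery [1]).** A delivery is *one-shot* if, whenever $k$ needs $b$, there is a user $i=\sigma_{\mathbf d}(k,b)$ such that $X_i$ and the cache of $k$ determine $b$. Necessarily $i\in\mathcal V_b$. ◊

**Definition 2 (Fixed senders).** A one-shot scheme has *fixed senders* if $\sigma_{\mathbf d}(k,b)$ can be chosen independently of $\mathbf d$. The encoding functions may still depend arbitrarily on $\mathbf d$. ◊

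Let $R^*_{\rm ave,o}$ and $R^*_{\rm worst,o}$ be the infima of $\mathbb E_{\mathbf d}R(\mathbf d)$, with $\mathbf d$ uniform, and of $\max_{\mathbf d}R(\mathbf d)$. The infima range over all $F$, all uncoded placements and all one-shot deliveries. Define $R^*_{\rm ave,f}$ and $R^*_{\rm worst,f}$ in the same way for fixed senders. In the constructions, $F$ is large and suitably divisible.

### C. Main Background Results

Let $n_i=n_i(\mathbf d)$ be the number of distinct files requested by the users other than $i$. For $m\in[K]$, put

$$r_{\mathbf d}(m)=\frac{\binom{K-1}{m}-\frac1K\sum_{i=1}^K\binom{K-1-n_i}{m}}{\binom{K-1}{m-1}}. \tag{2}$$

Extend $r_{\mathbf d}$ to $[1,K]$ by linear interpolation, and let $\bar r(t)=\mathbb E_{\mathbf d}\,r_{\mathbf d}(t)$.

Pascal's rule gives $\binom{K-1}{m}-\binom{K-1-n}{m}=\sum_{j=1}^n\binom{K-1-j}{m-1}$. Hence

$$r_{\mathbf d}(m)=\frac1K\sum_{i=1}^K\sum_{j=1}^{n_i}p_j(m),\qquad p_j(m)=\frac{\binom{K-1-j}{m-1}}{\binom{K-1}{m-1}}=\frac{\binom{K-m}{j}}{\binom{K-1}{j}}. \tag{3}$$

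Here $p_j(m)$ is the probability that $j$ distinct random users other than $i$ all avoid a given $m$-set containing $i$.

The difference $p_j(m)-p_j(m+1)=\binom{K-m-1}{j-1}/\binom{K-1}{j}$ is nonnegative and nonincreasing in $m$. Thus $r_{\mathbf d}$ and $\bar r$ are convex and nonincreasing. In particular, $\bar r$ is the lower convex envelope of its values at the integers.

In this notation, [1, Theorem 2] asserts that $R^*_{\rm ave,o}=\bar r(t)$ for all $N,K,t$. Its Corollary 2 asserts that $R^*_{\rm worst,o}=\max_{\mathbf d}r_{\mathbf d}(t)$ for integer $t$, with the lower convex envelope in between.

## III. Main Results

**Theorem 1 (Fixed senders).** *For all $N$, $K$ and $t\in[1,K]$,*

$$R^*_{\rm ave,f}=\bar r(t),\qquad R^*_{\rm worst,f}=\max_{\mathbf d}r_{\mathbf d}(t).$$

Achievability is proved in Section IV, and the converse in Appendices A-A and A-B.

**Theorem 2 (Average load in the original model).** *The equality $R^*_{\rm ave,o}=\bar r(t)$ holds if and only if at least one of the following holds:*

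- *(a) $t=1$;*
- *(b) $N=1$ or $t\ge K-1$;*
- *(c) $K\le4$ and $t\le2$.*

*In all other cases, $R^*_{\rm ave,o}<\bar r(t)$.*

The strict inequality is proved in Section V, and the converse for (a)–(c) in Appendix A-C. In particular, for $N\ge2$ and $K\ge5$ the formula of [1] fails on the whole interval $1<t<K-1$.

**Corollary 1 (Worst-case load).** *The equality $R^*_{\rm worst,o}=\max_{\mathbf d}r_{\mathbf d}(t)$ holds when $K\le N$. It fails for $(N,K,t)=(2,5,2)$.*

*Proof:* See Appendix A-C for the first statement and Section VI for the second. ∎

**Remark 1 (Earlier work).** The scheme of Section IV is that of [1]. Lemma 1 is due to [4], and we reprove it by a standard manipulation with square-zero variables. Lemma 2 is the acyclic index coding bound [7], as used in [1], [3], [4]. Averaging over a type of demands follows [4].

The case $K\le N$ of Corollary 1 is already in [1] and [8]. The assignment of senders is a design variable in [8] and in the task-based index codes of [9]. Unequal splitting of sub-files is used in [10] to reduce subpacketization. To our knowledge, the schemes of Section V and the classification in Theorem 2 are new. ◊

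## IV. An Achievable Scheme with Fixed Senders

We show that one fixed-sender scheme attains $R(\mathbf d)=r_{\mathbf d}(t)$ for every $\mathbf d$. It suffices to treat integer $t$, since memory sharing preserves fixed senders.

*1) Placement phase.* Split $W_q$ into $\binom Kt$ equal sub-files $W_{q,\mathcal V}$ with $|\mathcal V|=t$, and store $W_{q,\mathcal V}$ at the users in $\mathcal V$. This is the MAN placement.

*2) Delivery phase.* Split $W_{q,\mathcal V}$ into $t$ equal pieces $W^i_{q,\mathcal V}$, $i\in\mathcal V$. User $i$ is the sender of $W^i_{q,\mathcal V}$. For each $t$-set $\mathcal A\subseteq[K]\setminus\{i\}$, define

$$Y^i_{\mathcal A}=\bigoplus_{k\in\mathcal A}W^i_{d_k,(\mathcal A\cup\{i\})\setminus\{k\}}.$$

Each $k\in\mathcal A$ caches every term but its own. So the codewords $Y^i_{\mathcal A}$ give every user all the pieces with superscript $i$ that it needs.

User $i$ chooses a set $\mathcal U\subseteq[K]\setminus\{i\}$ of $n_i$ *leaders*, one for each file requested by the other users. It transmits $Y^i_{\mathcal A}$ only when $\mathcal A$ meets $\mathcal U$. This amounts to $\binom{K-1}{t}-\binom{K-1-n_i}{t}$ codewords of $F/\big(K\binom{K-1}{t-1}\big)$ bits each. Summing over $i$ gives (2).

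**Lemma 1 (Decodability).** *Every $Y^i_{\mathcal A}$ is an XOR of transmitted codewords $Y^i_{\mathcal A'}$ for which $\mathcal A'$ has the same multiset of requests as $\mathcal A$.*

*Proof:* Treat one bit position at a time. Work in the commutative ring over $\mathbb F_2$ generated by variables $x_k$, $k\ne i$, with $x_k^2=0$. The monomials $x^{\mathcal A}=\prod_{k\in\mathcal A}x_k$ form a basis. With $s_q=\sum_{k\ne i:\,d_k=q}x_k$,

$$\sum_{\mathcal A}Y^i_{\mathcal A}\,x^{\mathcal A}=\sum_q s_q\sum_{\substack{\mathcal T\subseteq[K]\setminus\{i\}\\|\mathcal T|=t-1}}W^i_{q,\mathcal T\cup\{i\}}\,x^{\mathcal T}.$$

For each leader $u$, substitute $x_u+s_{d_u}$ for $x_u$. Every linear form has square zero, so this defines a ring homomorphism $\varphi$. It sends each $s_q$ to $0$ and fixes the monomials without leaders. Therefore

$$\sum_{\mathcal A\cap\mathcal U=\emptyset}Y^i_{\mathcal A}\,x^{\mathcal A}=\sum_{\mathcal A'\cap\mathcal U\ne\emptyset}Y^i_{\mathcal A'}\,\varphi(x^{\mathcal A'}).$$

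Now compare coefficients, noting that $\varphi$ replaces each variable by a sum of variables of users with the same request. ∎

## V. Lower Loads with Demand-Dependent Senders

Assume $N\ge2$, and write $A=W_1$ and $B=W_2$. In each construction below we keep the placement of Section IV and lower the load of one request vector. All other request vectors are served as before, so the average load drops strictly below $\bar r(t)$.

**Example 1.** Let $K=5$, $t=2$, $F=20$ and $\mathbf d=(1,1,1,2,2)$. The sub-file $A_{ij}=A_{ji}$ cached by users $i$ and $j$ consists of two bits $A^i_{ij}$ and $A^j_{ij}$, and likewise for $B$. Formula (2) gives $r_{\mathbf d}(2)=5/4$, that is, 25 bits.

For $i\in\{1,2,3\}$, let $j<k$ be the other two members of $\{1,2,3\}$. The users send

$$\begin{aligned}
X_i&=\big(A^i_{ij}\oplus A^i_{ik},\ \ A^i_{i4}\oplus B^i_{ij},\ \ A^i_{i5}\oplus B^i_{ij},\ \ A^i_{i4}\oplus B^i_{ik},\ \ B_{i4}\oplus B_{i5}\big),\\
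X_4&=\big(A^4_{14}\oplus A^4_{24},\ \ A^4_{14}\oplus A^4_{34},\ \ A_{45}\big),\\
X_5&=\big(A^5_{15}\oplus A^5_{25},\ \ A^5_{15}\oplus A^5_{35}\big).
\end{aligned}$$

The last entries of $X_i$ and $X_4$ have two bits each, so the total is $3\cdot6+4+2=24$ bits. The three middle entries of $X_i$ sum to $A^i_{i5}\oplus B^i_{ik}$. Decoding proceeds as follows.

- From $X_i$, user $j$ obtains $A^i_{ik},A^i_{i4},A^i_{i5}$, and user $k$ obtains $A^i_{ij},A^i_{i4},A^i_{i5}$.
- From $X_i$, users 4 and 5 obtain $B^i_{ij}$, $B^i_{ik}$, and whichever of $B_{i4},B_{i5}$ they lack.
- From $X_x$ with $x\in\{4,5\}$, users 1, 2, 3 obtain $A^x_{1x},A^x_{2x},A^x_{3x}$, since each of them caches one of these bits. From $X_4$ they also obtain $A_{45}$.

Every needed bit is thus decoded from a single transmission, and the load is $6/5<5/4$. ◊

In Subsections A and B, let $s=K-2$, $\mathcal S=[s]$, $u=K-1$ and $v=K$. The users in $\mathcal S$ request $A$, while $u$ and $v$ request $B$. Lengths are measured in sub-files.

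### A. Integer $t$ with $2\le t\le K-3$

Call $Y^i_{\mathcal A}$ *special* if $\mathcal A\cup\{i\}=\mathcal T\cup\{u,v\}$ for some $(t-1)$-set $\mathcal T\subseteq\mathcal S$. In that case $\mathcal A$ contains the leader of $i$ for file $B$. So Section IV transmits all special codewords, and their total length is

$$\binom{s}{t-1}\Big(1+\frac1t\Big). \tag{4}$$

By Lemma 1, they are not used to reconstruct any other codeword. We may therefore delete them, provided we deliver what they carried. Writing unions by juxtaposition, for each $\mathcal T$ they carried $B_{\mathcal Tv}$ to $u$, $B_{\mathcal Tu}$ to $v$, and $A_{(\mathcal T\setminus k)uv}$ to each $k\in\mathcal T$.

Split each of these sub-files afresh into $t-1$ equal pieces. Label the pieces of $B_{\mathcal Tu}$ and $B_{\mathcal Tv}$ by $\mathcal T$, and those of $A_{\mathcal T'uv}$ by $\mathcal T'\cup\{u\}$. For each $\mathcal T$, every $j\in\mathcal T$ sends

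$$B^j_{\mathcal Tu}\oplus B^j_{\mathcal Tv}\oplus\bigoplus_{k\in\mathcal T\setminus\{j\}}A^j_{(\mathcal T\setminus k)uv}.$$

Each intended receiver caches all terms but its own. User $k\in\mathcal T$ now lacks only $A^u_{(\mathcal T\setminus k)uv}$, which it can extract from

$$Z_{\mathcal T}=\bigoplus_{k\in\mathcal T}A^u_{(\mathcal T\setminus k)uv}.$$

User $u$ sends $Z_{\mathcal T}$ only when $1\in\mathcal T$. This suffices: if $1\notin\mathcal T$, the $Z$'s indexed by the $(t-1)$-subsets of $\mathcal T\cup\{1\}$ sum to zero, because each piece occurs twice. All of them except $Z_{\mathcal T}$ are sent.

The new transmissions are one-shot, and their total length is

$$\binom{s}{t-1}+\frac1{t-1}\binom{s-1}{t-2}=\binom{s}{t-1}\Big(1+\frac1s\Big).$$

This is less than (4), since $t<s$.

### B. $t=K-2$ with $K\ge5$

Here $t=s\ge3$. Section IV transmits $K(K-1)$ codewords of length $1/s$, for a total of $s+3+2/s$. We replace the whole delivery. Let $\bar A_{kl}=\bar A_{lk}$ denote the sub-file of $A$ that is missing exactly at users $k$ and $l$, and define $\bar B_{kl}$ likewise.

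User $u$ sends $\bigoplus_{k\in\mathcal S}\bar A_{kv}$, and user $v$ sends $\bigoplus_{k\in\mathcal S}\bar A_{ku}$. Each $k\in\mathcal S$ thereby obtains $\bar A_{ku}$ and $\bar A_{kv}$.

The remaining needed sub-files are $\bar A_{kl}$, $\bar B_{lu}$, $\bar B_{lv}$ and $\bar B_{uv}$, with $k,l\in\mathcal S$. Split each of them equally among its holders in $\mathcal S$, and mark the share of $j$ by a superscript.

Fix a sender $j\in\mathcal S$. For $l\in\mathcal S\setminus\{j\}$, define

$$\alpha_l=\bigoplus_{k\in\mathcal S\setminus\{j,l\}}\bar A^j_{kl},\qquad \beta_l=\bar B^j_{lu}\oplus\bar B^j_{lv}.$$

These have lengths $1/(s-2)$ and $1/(s-1)$, respectively. Also $\bigoplus_l\alpha_l=0$, because each piece occurs twice.

Choose $l_0\in\mathcal S\setminus\{j\}$. Let $\alpha$ be the concatenation of the $\alpha_l$ with $l\ne l_0$; it has length 1. Let $\beta$ be the concatenation of $\bar B^j_{uv}$ and the $\beta_l$ with $l\ne l_0$. Its length is $\frac1s+\frac{s-2}{s-1}<1$, and we pad it with zeros to length 1. User $j$ sends

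$$\alpha\oplus\beta\qquad\text{and}\qquad\bigoplus_l\beta_l .$$

- Users $u$ and $v$ know $\alpha$. They recover $\beta$, then $\beta_{l_0}$, and hence all their pieces with superscript $j$.
- A user $k\in\mathcal S\setminus\{j\}$ knows $\bar B^j_{uv}$ and every $\beta_l$ with $l\ne k$. The second transmission gives it $\beta_k$. It therefore recovers $\alpha$ and all the $\alpha_l$, and extracts $\bar A^j_{kl}$ from $\alpha_l$ for each $l\ne k$.

This delivery is one-shot. Its length is $2+s\big(1+\frac1{s-1}\big)=s+3+\frac1{s-1}$, which is less than $s+3+\frac2s$ because $s>2$.

### C. $K=4$ and $t=9/4$

Use memory sharing between $t=2$ and $t=3$ with $F=16$. Each file then has six two-bit sub-files indexed by pairs of users, and four one-bit sub-files indexed by triples. For $\mathbf d=(1,1,2,2)$, the users send

$$\begin{aligned}
X_1&=(B_{13}\oplus B_{14},\ \ B^1_{12}\oplus A_{134}), & X_2&=(B_{23}\oplus B_{24},\ \ B^2_{12}\oplus A_{234}),\\
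X_3&=(A_{13}\oplus A_{23},\ \ A^3_{34}\oplus B_{123}), & X_4&=(A_{14}\oplus A_{24},\ \ A^4_{34}\oplus B_{124}).
\end{aligned}$$

User 1 obtains $A_{234}$ from $X_2$, both $A_{23}$ and $A^3_{34}$ from $X_3$, and both $A_{24}$ and $A^4_{34}$ from $X_4$. The other users are symmetric. The load is $12/16=3/4$, whereas $r_{\mathbf d}(9/4)=\frac34\cdot1+\frac14\cdot\frac13=\frac56$.

### D. Proof of the Strict Inequality in Theorem 2

The function $\bar r$ is affine between consecutive integers. So a strict improvement at $t_0$ extends, by memory sharing with Section IV, to every point strictly between $t_0$ and a neighboring integer.

For $K\ge5$, Subsections A and B cover $t_0=2,\dots,K-2$, and hence all $1<t<K-1$. For $K=4$, Subsection C covers all $2<t<3$. With $N\ge2$, these are exactly the cases outside (a)–(c). ∎

## VI. Numerical Evaluations

Take $N=2$, $K=5$ and $t=2$. The table compares formula (2) with the scheme that applies Example 1, suitably relabeled, whenever the requests split as $(3,2)$.

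| Split of the requests | Number of vectors | Formula (2) | Achieved |
|---|---|---|---|
| $(5,0)$ | 2 | $15/20$ | $15/20$ |
| $(4,1)$ | 10 | $23/20$ | $23/20$ |
| $(3,2)$ | 20 | $25/20$ | $24/20$ |
| Average | | $38/32$ | $37/32$ |
| Worst case | | $5/4$ | $6/5$ |

The last two rows contradict Theorem 2 and Corollary 2 of [1], respectively.

## VII. Conclusions

The formula of [1] is the exact trade-off for one-shot schemes with fixed senders. For general one-shot schemes, it equals the optimal average load only in the cases listed in Theorem 2. We have not determined the optimum outside those cases, nor classified the worst-case load for $K>N$. The achievability results of [1] and its order-optimality argument do not use the faulty lemma.

## Appendix A: Converse Bounds

### A. Converse Bound for One Request Vector

Fix $\mathbf d$ and a sender $i$. A *list* for $i$ is a sequence $L=(k_1,\dots,k_{n_i})$ of users other than $i$ whose requests are distinct. We say that $L$ *exposes* $(k,\mathcal V)$ if $k=k_j$ for some $j$ and none of $k_1,\dots,k_j$ lies in $\mathcal V$.

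**Lemma 2.** *For every list $L$, the length $|X_i|$ is at least the number of pairs $(k,b)$ such that $k$ needs $b$, $\sigma_{\mathbf d}(k,b)=i$, and $L$ exposes $(k,\mathcal V_b)$.*

*Proof:* Distinct pairs involve distinct bits, since the listed users request distinct files. Call these bits *free*, and set all other bits of the library to zero.

Suppose the free bits requested by $k_1,\dots,k_{j-1}$ are known. User $k_j$ caches no other free bit, so its whole cache is known. Then $X_i$ reveals the free bits that $k_j$ requests. By induction, $X_i$ determines all the free bits. ∎

Now draw the list of each sender at random, by a rule that is *symmetric*, meaning unchanged when users and files are relabeled. The *default rule* orders the other users uniformly at random and keeps the first requester of each file.

Let $w_i(k,\mathcal V\mid\mathbf d)$ be the probability that the list of $i$ exposes $(k,\mathcal V)$. Taking expectations in Lemma 2 and summing over $i$ gives

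$$F\,R(\mathbf d)\ge\sum_b c_{\mathbf d}(b),\qquad c_{\mathbf d}(b)=\sum_{k\text{ needs }b}w_{\sigma_{\mathbf d}(k,b)}(k,\mathcal V_b\mid\mathbf d). \tag{5}$$

### B. Converse Bound for Fixed Senders

A *type* $\mathcal D$ is an orbit of request vectors under relabeling of users and files. The function $r_{\mathbf d}$ is the same for all $\mathbf d\in\mathcal D$, and we denote it by $r_{\mathcal D}$. Let $\mathbb E_{\mathcal D}$ be the uniform average over $\mathcal D$.

Call a bit $b$ *regular* on $\mathcal D$ if, for each $k\notin\mathcal V_b$, the index $\sigma_{\mathbf d}(k,b)$ in (5) can be replaced by a member of $\mathcal V_b$ that does not depend on $\mathbf d\in\mathcal D$, without changing the value of that term.

**Lemma 3.** *If $b$ is regular on $\mathcal D$, then $\mathbb E_{\mathcal D}\,c_{\mathbf d}(b)=r_{\mathcal D}(|\mathcal V_b|)/N$.*

*Proof:* Write $\mathcal V=\mathcal V_b$ and $m=|\mathcal V|$. Both sides vanish if $m=K$, so assume $m<K$. Fix $i\in\mathcal V$, draw $\mathbf d$ uniformly from $\mathcal D$, and then draw the list of $i$.

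By symmetry, given its length, the list is a uniformly random sequence of distinct users other than $i$. Its first $j$ entries avoid $\mathcal V$ with probability $p_j(m)$. The expected number of users $k$ with $(k,\mathcal V)$ exposed is therefore $\mathbb E_{\mathcal D}\sum_{j\le n_i}p_j(m)$. This quantity does not depend on $i$, so by (3) it equals $r_{\mathcal D}(m)$.

Again by symmetry, this expectation is shared equally among the $K-m$ users $k\notin\mathcal V$ and the $N$ values $q$ of $d_k$:

$$\mathbb E_{\mathcal D}\big[\mathbb 1\{d_k=q\}\,w_i(k,\mathcal V\mid\mathbf d)\big]=\frac{r_{\mathcal D}(m)}{N(K-m)}.$$

The right side is the same for every $i\in\mathcal V$. Take $q=q(b)$, let $i$ be the fixed sender that regularity provides for $k$, and sum over $k\notin\mathcal V$. ∎

Suppose all bits are regular on $\mathcal D$. Then (5), Lemma 3, Jensen's inequality and (1) give

$$\mathbb E_{\mathcal D}R(\mathbf d)\ \ge\ \frac1{NF}\sum_b r_{\mathcal D}(|\mathcal V_b|)\ \ge\ r_{\mathcal D}\Big(\frac1{NF}\sum_b|\mathcal V_b|\Big)\ \ge\ r_{\mathcal D}(t). \tag{6}$$

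With fixed senders, every bit is regular by definition. Averaging (6) over the types, or maximizing over them, proves the converse of Theorem 1. ∎

### C. Converse Bounds in the Original Model

A bit $b$ is regular for any choice of senders whenever $w_i(k,\mathcal V_b\mid\mathbf d)$ does not depend on $i\in\mathcal V_b$. This is trivially so if $|\mathcal V_b|\in\{1,K\}$. Under the default rule it also holds if $|\mathcal V_b|=K-1$. In that case $(k,\mathcal V_b)$ is exposed exactly when $k$ comes first, which has probability $1/(K-1)$.

*Corollary 1 for $K\le N$.* On the type with distinct requests, the default rule gives $w_i(k,\mathcal V\mid\mathbf d)=1/|\mathcal V|$ for $i\in\mathcal V$ and $k\notin\mathcal V$. Hence (6) applies. By (3), this type maximizes $r_{\mathbf d}(t)$.

*Case (a).* If $t=1$, then (1) forces $|\mathcal V_b|=1$ for all $b$. Hence (6) applies to every type.

*Case (b).* We use a cut-set argument, as in [5]. The sum $\sum_{i\ne k}|X_i|$ is at least the number of bits that user $k$ needs. Summing over $k$ and averaging over $\mathbf d$ gives

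$$(K-1)F\,\mathbb E_{\mathbf d}R(\mathbf d)\ge\frac1N\sum_b(K-|\mathcal V_b|)\ge(K-t)F.$$

If $N=1$ or $t\ge K-1$, only $j=1$ contributes to (3). Then $\bar r(t)=(K-t)/(K-1)$, which matches this bound.

*Case (c).* If $K\le3$, every bit is regular under the default rule, and (6) applies. So let $K=4$. We name the types by the multiplicities of their requests.

Under the default rule, only sets $\mathcal V=\{i,i'\}$ remain to be examined. Let $k,l$ be the other two users. Among the six orders of $k,l,i'$, the pair $(k,\mathcal V)$ is exposed in exactly the following:

- the two orders that begin with $k$;
- $(l,k,i')$, if $d_k\ne d_l$;
- $(l,i',k)$, if $d_k\ne d_l=d_{i'}$.

So exchanging $i$ and $i'$ changes the probability only if $d_k\ne d_l$ and exactly one of $d_i,d_{i'}$ equals $d_l$. This cannot happen in the types $(4)$, $(3,1)$ and $(1,1,1,1)$, and (6) applies to them.

For the types $(2,2)$ and $(2,1,1)$, we use another symmetric rule. If the three users other than $i$ have distinct requests, list them in uniformly random order. Otherwise exactly two of them share a request. List one of these two at random, followed by the third user.

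Under this rule, $w_i(k,\{i,i'\}\mid\mathbf d)=1/2$ for every $k\notin\{i,i'\}$. This is clear when the three requests are distinct. Otherwise, a member $k$ of the pair is exposed exactly when it heads the list, and the third user is exposed exactly when $i'$ does not. Thus all bits with $|\mathcal V_b|\le2$ are regular.

Let $\ell$ be the affine function that agrees with $r_{\mathcal D}$ on $[1,2]$. In these two types every $n_i\ge2$, so $\ell(1)\ge2$ and $\ell(2)=1$. Hence $\ell$ is decreasing and $\ell(3)\le0$. Dropping the nonnegative terms with $|\mathcal V_b|\ge3$ from (5), we obtain

$$\mathbb E_{\mathcal D}R(\mathbf d)\ge\frac1{NF}\sum_{b:\,|\mathcal V_b|\le2}\ell(|\mathcal V_b|)\ge\frac1{NF}\sum_b\ell(|\mathcal V_b|)\ge\ell(t).$$

For $t\le2$, the right side is $r_{\mathcal D}(t)$. Averaging over the types completes the proof of Theorem 2. ∎

## Appendix B: The Error in [1, Lemma 3]

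The coefficient $a^{k,i}_{\mathcal V}$ of [1] equals $(K-1)!\,w_i(k,\mathcal V\mid\mathbf d)$ under the default rule. Lemma 3 of [1] asserts that it is independent of $i\in\mathcal V$ for every $\mathbf d$.

Take $\mathbf d=(1,1,1,2,2)$, $k=5$ and $\mathcal V=\{1,4\}$.

- For sender 1, the pair $(5,\mathcal V)$ is exposed exactly when 5 precedes 4. So $a^{5,1}_{\mathcal V}=12$.
- For sender 4, it is exposed unless user 1 comes first among $\{1,2,3,5\}$. So $a^{5,4}_{\mathcal V}=18$.

The proof in [1, Appendix B] counts the orders in which $k$ precedes all other requesters of $d_k$ and all members of $\mathcal V$, apart from the sender. This condition is sufficient for exposure but not necessary, because a member of $\mathcal V$ may precede $k$ and still be left out of the list. Example 1 exploits the discrepancy by having user 1, rather than user 4, send all of $B_{14}$.
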